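\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[unicode]{hyperref}
\newtheorem*{mtheorem}{Main theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\pmod}[1]{\;\allowbreak(\operatorname{mod}#1)}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\res}{res}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Supercongruences of every length]{$q$-Supercongruences of every length, and why there are fourteen}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zudilin's congruence $H(An;q)/H(Bn;q)\equiv H(A;q^{n^2})/H(B;q^{n^2})$ modulo $\Phi_n(q)^3$ concerns fourteen truncated ${}_4\phi_3$ sums. We extend it to hypergeometric data of arbitrary length, where the sum becomes a determinant of sums. For lower parameters~$1$ we compute the next term, and for data over $\mathbb Q$ we show that the exponent~$3$ is exact for every $n\ge3$. We also prove that, among such data of all lengths, only the fourteen satisfy the congruence for a single sum and all~$n$.
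\end{abstract}

\maketitle

The fourteen hypergeometric families of Calabi--Yau threefolds come with fourteen supercongruences modulo $p^3$, and Zudilin \cite{Zu21} lifted their Dwork-type form to congruences modulo the cube of a cyclotomic polynomial. Three questions are natural. Is there such a congruence beyond threefolds? Is the cube best possible? And are the fourteen cases really special?

This note answers all three. The congruence itself comes from the fact that the residues of a rational differential add up to zero, and this works in any length. The other two answers require certain cyclotomic numbers to be nonzero. We obtain that from positivity at the particular root of unity $e^{2\pi\ii/n}$.

\section{Supercongruences associated with hypergeometric data}
\label{sec:data}

As usual, $\Phi_n(q)$ is the $n$th cyclotomic polynomial, $(u;q)_k=\prod_{j=0}^{k-1}(1-uq^j)$ and $(u;q)_{-k}=1/(uq^{-k};q)_k$ for $k\ge0$. Two elements of $\mathbb Q(q)$ are congruent modulo $\Phi_n(q)^r$ if this polynomial divides the numerator of their difference in lowest terms.

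By a \emph{datum} of length $m$ we mean a pair $\alpha,\beta\in\mathbb Q^m$ with $\beta_m=1$ such that
\begin{equation}
0<\beta_i-\alpha_j<1\ \text{ for all }i,j,
\qquad
\#\{i:\beta_i\ge1\}>\sigma:=\sum_{i=1}^m(\beta_i-\alpha_i).
\label{eq:datum}
\end{equation}
The principal example is $\beta=\one=(1,\dots,1)$ with \emph{arbitrary} rationals $\alpha_i\in(0,1)$. Let $d$ be a common denominator of the parameters. We write $Q=q^d$ and $Q^x=q^{dx}$, and put
$$
c(k;q)=\prod_{i=1}^m\frac{(Q^{\alpha_i};Q)_k}{(Q^{\beta_i};Q)_k},
\qquad
H_j(N;q)=\sum_{k=0}^{N-1}c(k;q)\,Q^{jk}.
$$
When $g=\sigma-1$ is a positive integer, we attach to every tuple $\bA$ of integers $0<A_1<\dots<A_g$ the determinant
$$
D(\bA;q)=\det\bigl(H_j(A_i;q)\bigr)_{1\le i,j\le g}.
$$

Let $n>1$ be coprime to $d$. The \emph{$n$-dash} of $(\alpha,\beta)$ is the datum $(\alpha^*,\beta^*)$, with denominators dividing $d$, for which $n\alpha_i^*-\alpha_i$ and $n\beta_i^*-\beta_i$ are integers. Objects built from it carry a star. The dash always exists when $\beta=\one$. It also exists if multiplication by $n$ permutes both the $\alpha_i$ and the $\beta_i$ modulo $\mathbb Z$; then it is a rearrangement of $(\alpha,\beta)$, and the stars can be dropped. If this happens for all $n$ coprime to $d$, the datum is \emph{defined over}~$\mathbb Q$. Such a datum is invariant under $\alpha_i\mapsto1-\alpha_i$, $\beta_i\mapsto2-\beta_i$, so that $\sigma=m/2$.

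\begin{mtheorem}
Suppose that a datum and its $n$-dash satisfy $\sigma=\sigma^*=g+1$ with $g$ a positive integer. Then for all $\bA$ and $\bB$,
\begin{equation}
\frac{D(n\bA;q)}{D(n\bB;q)}\equiv\frac{D^*(\bA;q^{n^2})}{D^*(\bB;q^{n^2})}\pmod{\Phi_n(q)^3},
\label{eq:main}
\end{equation}
and both sides are finite and nonzero at the roots of $\Phi_n(q)$.
\end{mtheorem}

For $g=1$ the determinant is a single truncated balanced ${}_m\phi_{m-1}$ sum $H=H_1$. When the stars can be dropped, \eqref{eq:main} then reads
\begin{equation}
\frac{H(An;q)}{H(Bn;q)}\equiv\frac{H(A;q^{n^2})}{H(B;q^{n^2})}\pmod{\Phi_n(q)^3}.
\label{eq:Z}
\end{equation}
The main theorem of \cite{Zu21} is \eqref{eq:Z} for the fourteen data over $\mathbb Q$ with $m=4$ and $\beta=\one$. We obtain in addition:
\begin{itemize}
\item \eqref{eq:main} without stars for every datum over $\mathbb Q$ of even length $m\ge4$, for instance for the Dwork family $\alpha_i=i/(m+1)$, $\beta=\one$ in any odd dimension $m-1$;
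\item \eqref{eq:Z} for every balanced datum of any length when $n\equiv1\pmod d$, and its starred form for $\alpha=(r_1,1-r_1,r_2,1-r_2)$, $\beta=\one$ with any rational $r_1,r_2\in(0,1)$ and any $n$ coprime to $d$;
\item \eqref{eq:Z} for all $n$ coprime to $d$ in eleven further ${}_4\phi_3$ cases: take $\beta=(1-\gamma,1+\gamma,1,1)$ with $\gamma\in\{\frac13,\frac14,\frac16\}$ and any of the fourteen $\alpha$ whose entries exceed~$\gamma$.
\end{itemize}

Behind \eqref{eq:main} is a linear congruence whose modulus grows with $\sigma^*$. If $\beta=\one$ and $\sigma=g+1$ is an integer, then so is $\sigma^*=g^*+1$. Whether or not $g=g^*$, we will find $u_{ij}\in\mathbb Q[q]$, independent of $A$, with
\begin{equation}
H_i(An;q)\equiv\sum_{j=1}^{g^*}u_{ij}(q)H^*_j(A;q^{n^2})\pmod{\Phi_n(q)^{g^*+2}}
\qquad(1\le i\le g).
\label{eq:lin}
\end{equation}

To describe the error in \eqref{eq:main}, put
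$$
\mu=\sum_{i=1}^m\biggl(\binom{\beta_i^*}2-\binom{\alpha_i^*}2\biggr),
\qquad
\Delta(\bA)=\det\biggl(\sum_{\ell=0}^{A_i-1}c^*(\ell;1)\,\ell^{j-1}\biggr)_{1\le i,j\le g}.
$$
Define $\Theta(\bA)$ by requiring $\Theta(\bA)\Delta(\bA)$ to be the same determinant with $\ell^{g-1}$ in the last column replaced by $\ell^g(\ell+\mu)$.

\begin{theorem}
\label{th:exact}
In the main theorem let $\beta=\one$. There is $\kappa_n\in\mathbb Q[q]$, given by \eqref{eq:kappa} below, such that for all $\bA,\bB$, modulo $\Phi_n(q)^4$,
\begin{equation}
\frac{D(n\bA;q)}{D(n\bB;q)}\equiv\frac{D^*(\bA;q^{n^2})}{D^*(\bB;q^{n^2})}
\Bigl(1+\kappa_n(q)\bigl(\Theta(\bA)-\Theta(\bB)\bigr)(Q^n-1)^3\Bigr).
\label{eq:four}
\end{equation}
We have $\Theta(\bA)\ne\Theta(\bB)$ whenever $\bA$ and $\bB$ share exactly $g-1$ entries. If the datum is defined over $\mathbb Q$, then $\Phi_n$ divides $\kappa_n$ if and only if $n=2$.
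\end{theorem}

Thus, in each of the fourteen cases, the power of $\Phi_n(q)$ in \eqref{eq:Z} is exact for every $n\ge3$ and every $A\ne B$.

Zudilin reports numerical evidence that no other $\alpha=(r_1,1-r_1,r_2,1-r_2)$ satisfies his theorem. We prove this for all lengths at once. The terms of his sums are invariant under $q\mapsto1/q$, and for a general datum the sum $H_j$ with this symmetry is $H_{\sigma/2}$.

\begin{theorem}
\label{th:14}
Let $m\ge1$, let $\beta=\one$, and let $\alpha_1,\dots,\alpha_m\in(0,1)$ be rational. Take for $d$ the least common denominator of the $\alpha_i$ and $\sigma/2$, and put $H=H_{\sigma/2}$. Then \eqref{eq:Z} holds for all $A,B\ge1$ and all $n>1$ coprime to $d$ if and only if $\alpha$ is one of the fourteen data of length four defined over~$\mathbb Q$.
\end{theorem}

The fourteen supercongruences modulo $p^3$ were conjectured by Rodriguez-Villegas \cite{RV03} and proved uniformly by Long, Tu, Yui and Zudilin \cite{LTYZ}; one of their proofs rests on Dwork's theory \cite{Dw69}. Instances of \eqref{eq:Z} were conjectured by Guo \cite{Gu20}. The proof in \cite{Zu21} is written out for $\alpha=(\frac12,\frac12,\frac12,\frac12)$ and uses an identity at roots of unity that was later proved by Krattenthaler and Zudilin \cite{KZ24}. The weight $\ell(\ell+\mu)$ already occurs in \cite{Zu21}, in the comparison of the bases $q^n$ and $q^{n^2}$. Sums with lower parameters $1\pm\gamma$ were studied at $q=1$ by Long \cite{Lo18} and Allen \cite{Al22}. For $g^*=0$ the right-hand side of \eqref{eq:lin} is zero, and vanishing congruences of this kind were found by Guo \cite{Gu19}. In the $p$-adic setting, determinants control higher congruences in the work of Beukers and Vlasenko \cite{BV21}. For other $q$-deformations of periods and of Dwork congruences see \cite{GW25,KS25}.

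Two of our tools are borrowed. Freeing the parameters and then specialising them until the summand becomes rational is a variant of the creative microscoping of Guo and Zudilin \cite{GZ19,Gu19}. The counting of zeros is modelled on the theory of Hermite--Pad\'e approximation and Nikishin systems \cite{NS91}.

\section{Details of proofs: the congruence}
\label{sec:main}

Fix a datum and its $n$-dash. Let $\zeta=e^{2\pi\ii/n}$, let $\xi$ be the primitive $n$th root of unity with $\xi^d=\zeta$, and substitute $q=\xi e^{h/d}$. A congruence modulo $\Phi_n(q)^r$ then becomes an estimate $O(h^r)$, and $\mathbb Q[q]/(\Phi_n^r)$ is identified with $\mathbb Q(\zeta)[h]/(h^r)$. With a second variable $z$ we write
$$
Q=\zeta e^h,\qquad Q_*=Q^{n^2}=e^{n^2h},\qquad t=e^z,\qquad T=t^n,
$$
and $\Tr f=\sum_{k=0}^{n-1}f(\zeta^kt)$. The dependence on $h$ is suppressed in the notation. Note that $c(k;q)=0$ for $k<0$.

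By \eqref{eq:datum} for both data, the integers $a_i=n\alpha_i^*-\alpha_i$ and $b_i=n\beta_i^*-\beta_i$ satisfy
$$
0\le b_i-a_j\le n-1,\qquad b_m=n-1.
$$
Hence, with $b=\min b_i$, the block $I=\{b-n+1,\dots,b\}$ contains $0$ and all the $a_j$. For $\beta=\one$ it is $\{0,\dots,n-1\}$. The polynomial
$$
P(t)=\prod_{i=1}^m\prod_{a_i<j\le b_i}(1-\zeta^{-j}t),
\qquad \deg P=n\sigma^*-\sigma,
$$
vanishes at $t=\zeta^k$, $k\in I$, to the exact order
$$
\eps_k=\#\{i:a_i<k\}+\#\{i:b_i\ge k+n\}.
$$
This sequence is nonincreasing up to $k=\min a_i$, where it is $0$, and nondecreasing afterwards. Since $\beta_i^*\ge1$ implies $b_i\ge n-1$, we also get from \eqref{eq:datum}
\begin{equation}
\eps_k>\sigma^*\qquad\text{for }k\in I,\ k<0.
\label{eq:tail}
\end{equation}

The first lemma does not require $\sigma$ to be an integer.

\begin{lemma}
\label{lem:R}
There are series $R_k(z)\in\mathbb Q(\zeta)[[z,h]]$, $k\in I$, with the following properties.
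\begin{itemize}
\item[(a)] $R_k$ lies in the ideal $(z,h)^{\eps_k}$ and equals $P(\zeta^kt)$ at $h=0$.
\item[(b)] $R_0(0)$ is a nonzero series in $h$, and for $\ell\ge0$
$$
R_0(0)\,c(\ell n+k;q)=c^*(\ell;q^{n^2})\,R_k(\ell nh).
$$
\item[(c)] For fixed $a_i,b_i$, the coefficients of $R_k$ are polynomials in $\alpha^*,\beta^*$. If these variables are given arbitrary integer values, then $R_k$ converges near the origin and equals $\rho(Q^kt)/\rho^*(T)$. Here $\alpha_i=n\alpha_i^*-a_i$, $\beta_i=n\beta_i^*-b_i$ and
$$
\rho(t)=\prod_{i=1}^m(Q^{\beta_i}t;Q)_{\alpha_i-\beta_i},
\qquad
\rho^*(T)=\prod_{i=1}^m(Q_*^{\beta_i^*}T;Q_*)_{\alpha_i^*-\beta_i^*}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
The series
$$
\frac{(t;Q)_n}{1-T}=\prod_{j=1}^{n-1}\frac{1-\zeta^je^{z+jh}}{1-\zeta^je^z}
$$
is $1$ at $h=0$; write its logarithm as $nh\,\psi(z)$. The unit
$$
E(z)=\exp\biggl(\frac{nh\,\partial_z}{e^{nh\partial_z}-1}\int_0^z\psi\biggr)
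$$
of $\mathbb Q(\zeta)[[z,h]]$ satisfies $E(z+nh)/E(z)=(t;Q)_n/(1-T)$. For $E_j(z)=E(z)(e^z;Q)_j$ this gives
\begin{equation}
\frac{E_{j+r}(z+Nnh)}{E_j(z)}=\frac{(Q^je^z;Q)_{Nn+r}}{(e^{nz};Q_*)_N}
\qquad(j,r,N\in\mathbb Z).
\label{eq:E}
\end{equation}
Define
$$
R_k(z)=\prod_{i=1}^m\frac{E_{k-a_i}(z+\alpha_i^*nh)}{E_{k-b_i}(z+\beta_i^*nh)}.
$$
We have $|k-a_i|<n$ and $0\le b_i-k<2n$. Therefore $E_{k-a_i}$ and $1/E_{k-b_i}$ are power series. They are nonunits exactly when $a_i<k$ and $b_i\ge k+n$, respectively. At $h=0$ the factors $E$ cancel and leave $\prod_i(\zeta^{k-b_i}t;\zeta)_{b_i-a_i}=P(\zeta^kt)$. This proves~(a).

As $Q^{-a_i}e^{\alpha_i^*nh}=Q^{\alpha_i}$, and likewise for $\beta_i$, formula \eqref{eq:E} yields
$$
R_k(z+\ell nh)=R_0(z)\prod_{i=1}^m
\frac{(Q^{\alpha_i}t;Q)_{\ell n+k}\,(Q_*^{\beta_i^*}T;Q_*)_\ell}{(Q^{\beta_i}t;Q)_{\ell n+k}\,(Q_*^{\alpha_i^*}T;Q_*)_\ell}.
$$
At $z=0$ this is the identity in (b). The nonunit factors of $R_0(0)$ are $1-e^{(\beta_i^*-1)nh}$ with $b_i\ge n$; there $\beta_i^*>1$, so they are nonzero.

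The polynomial dependence in (c) is clear from the definition. The rest follows from \eqref{eq:E} with $N=\alpha_i^*-\beta_i^*$, $j=k-b_i$, $r=b_i-a_i$, because $E(z+Nnh)/E(z)$ is a finite product of convergent units.
\end{proof}

For the rest of this section $\sigma=g+1$ and $\sigma^*=g^*+1$ are integers. Let $V_g$ be the space of polynomials over $\mathbb Q(\zeta)$ of degree at most $g$ without constant term. Put $\wp(T)=T/(1-T)^2$ and, for $F\in V_g$,
\begin{gather*}
\Sigma_F(z)=\sum_{k\in I}F(Q^kt)R_k(z),
\qquad
f_F(t)=\frac{F(t)P(t)}{(1-T)^{\sigma^*}},
\\
\lambda(F)=\sum_{k\in I}k\res_{t=\zeta^k}f_F(t)\wp(T)\frac{dt}t.
\end{gather*}

\begin{lemma}
\label{lem:key}
There is a linear map $U\colon V_g\to V_{g^*}[[h]]$ such that $(UF)(T)=\Tr(FP)$ at $h=0$ and
$$
\Sigma_F(z)\equiv(UF)(T)+(-n)^{g^*+3}\lambda(F)\,hz^{g^*}(z+\mu nh)\pmod{(z,h)^{g^*+3}}.
$$
\end{lemma}

\begin{proof}
The functions $T,\dots,T^{g^*}$ form a basis of the power series in $z$ modulo $z^{g^*}$. So there is a unique $UF$ with $\Sigma_F(z)\equiv(UF)(T)$ modulo $z^{g^*}$. At $h=0$ we have $\Sigma_F=\Tr(FP)$. The exponents in $FP$ lie between $1$ and $g+n\sigma^*-\sigma=n\sigma^*-1$, hence this trace is a combination of $T,\dots,T^{g^*}$. It follows that
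\begin{equation}
\Sigma_F(z)=(UF)(T)+hz^{g^*}S(z,h),\qquad S=s_0+s_1z+s_2h+\dotsb.
\label{eq:S}
\end{equation}
We must show that $s_0=0$, $s_2=\mu ns_1$ and $s_1=(-n)^{g^*+3}\lambda(F)$.

Keep $a_i,b_i$ fixed. These three claims are polynomial identities in $\alpha^*,\beta^*$ on the hyperplane $\sum(\beta_i^*-\alpha_i^*)=\sigma^*$, where integer points are Zariski dense. So we may assume that we are in the situation of Lemma~\ref{lem:R}(c). Then $\rho$ and $\rho^*$ are rational functions of degrees $-g-1$ and $-g^*-1$, and with $f=F\rho$ equation \eqref{eq:S} becomes
\begin{equation}
\sum_{k\in I}f(Q^kt)=(UF)(T)\rho^*(T)+hz^{g^*}S(z,h)\rho^*(T).
\label{eq:rat}
\end{equation}

Fix a large $M$, take a small real $h\ne0$, and integrate \eqref{eq:rat} against $dz$ over the circle $|z|=Mn|h|$. The function $f$ vanishes at $0$ and $\infty$, and its poles are integer powers of $Q$. Each integer is uniquely of the form $\ell n+k$ with $k\in I$. So the residues of the left-hand side at the points $z=\ell nh$ add up to the sum of \emph{all} residues of $f(t)\,dt/t$, which is $0$. For the same reason the first term on the right contributes~$0$. Setting $z=nhx$ in the remaining term we get
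\begin{equation}
\oint_{|x|=M}x^{g^*}S(nhx,h)\rho^*(Q_*^x)\,dx=0.
\label{eq:int}
\end{equation}
On this circle $\rho^*(Q_*^x)=(-n^2h)^{-\sigma^*}r(x)(1+O(h))$, where $r$ is the rational function
$$
r(x)=\prod_{i=1}^m\frac{\Gamma(x+\alpha_i^*)}{\Gamma(x+\beta_i^*)}
=x^{-g^*-1}\Bigl(1-\frac\mu x+O(x^{-2})\Bigr).
$$
The leading order of \eqref{eq:int} in $h$ gives $s_0=0$. The next order then gives $s_2-\mu ns_1=0$.

Finally, differentiate \eqref{eq:rat} in $h$ at $h=0$, where $f=f_F$:
$$
\partial_z\sum_{k\in I}kf_F(\zeta^kt)=\Pi(T)+\frac{z^{g^*}S(z,0)}{(1-T)^{g^*+1}}.
$$
Here $\Pi=\partial_h\bigl((UF)\rho^*\bigr)-\Tr\partial_hf$ is a rational function of $T$ that vanishes at $0$ and $\infty$ and has no pole except $T=1$. Multiply by $n\,dz/(T-1)=dT/(T(T-1))$ and take the residue at $z=0$. The term $\Pi$ contributes $0$, and the last term contributes $(-n)^{-g^*-1}s_1$. After integration by parts the left-hand side gives $n^2\lambda(F)$.
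\end{proof}

To invert $U$ we use two classical forms of the rule of signs; compare \cite[Part~V]{PS76}. Zeros are always counted with multiplicity. An \emph{exponential polynomial of order at most $N$} is a finite sum $\sum_xp_x(w)e^{xw}$ over real $x$, with polynomials $p_x\ne0$ such that $\sum_x(1+\deg p_x)\le N$.

\begin{lemma}
\label{lem:signs}
\textup{(a)} A nonzero real exponential polynomial of order at most $N$ has at most $N-1$ real zeros.

\textup{(b)} Let $X\colon\mathbb R\to\mathbb R$ be analytic and nonzero. If $\int_{\mathbb R}X(w)e^{-xw}dw$ converges absolutely for $x$ in an open interval and has at least $N$ zeros there, then $X$ has at least $N$ real zeros.
\end{lemma}

\begin{proof}
Part (a) follows by induction from Rolle's theorem. In (b), suppose that $X$ changes sign only $N'<N$ times. Then $N'+1$ of the given zeros provide $N'+1$ functions $w^re^{-xw}$ orthogonal to $X$. Some nonzero real combination $Y$ of them vanishes at all the sign changes of~$X$. By (a) these zeros of $Y$ are simple and there are no others. So $XY$ has constant sign, which contradicts orthogonality.
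\end{proof}

From now on put $t=e^{2\pi\ii x/n}$ and
$$
s(x)=\sin\frac{\pi x}n,\qquad C(x)=\cot\frac{\pi x}n,\qquad K(y)=C(y-1)-C(y).
$$
Euler's integral $\pi\cot\pi u-\pi\cot\pi v=\int_{\mathbb R}(e^{uw}-e^{vw})/(1-e^w)\,dw$, valid for $0<u,v<1$, gives for $1<y<n$
\begin{equation}
K(y)=\int_{\mathbb R}e^{yw}\chi(w)\,dw,
\qquad
\chi(w)=\frac n\pi\,\frac{1-e^{-w}}{e^{nw}-1}>0.
\label{eq:K}
\end{equation}
The sequence $\nu_k=\sigma^*-\eps_k$, $k\in I$, is unimodal with maximum $\sigma^*$ and sum $\sigma$. Let $k_0\le k\le k_1$ be the range where it is positive, and put
$$
J=\bigl\{(j,r):k_0<j\le k_1,\ 0\le r<\min(\nu_{j-1},\nu_j)\bigr\}.
$$
By unimodality, $|J|=\sum_{k=k_0}^{k_1}\nu_k-\sigma^*$.

\begin{lemma}
\label{lem:tele}
Let $f\in\mathbb C(t)$ vanish at $0$ and $\infty$ and have poles only at the points $\zeta^k$, $k_0\le k\le k_1$, of order at most $\nu_k$. If $\Tr f=0$, then for some constants $\gamma_{jr}$
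$$
f=G(x+1)-G(x)=\sum_{(j,r)\in J}\gamma_{jr}K^{(r)}(j-x),
\quad
G(x)=\sum_{(j,r)\in J}\gamma_{jr}C^{(r)}(j-x).
$$
\end{lemma}

\begin{proof}
Partial fractions give $f=\sum_{k=k_0}^{k_1}p_k(k-x)$, where $p_k$ is a combination of the $C^{(r)}$ with $r<\nu_k$. No constant is needed, since this sum has opposite limits as $x\to\pm\ii\infty$. The principal part of $\Tr f$ at $x=0$ vanishes, so $\sum_kp_k=0$. Take
$$
G(x)=\sum_{j=k_0+1}^{k_1}\sum_{k<j}p_k(j-x).
$$
Then $G(x+1)-G(x)=f$. By unimodality, $\sum_{k<j}p_k=-\sum_{k\ge j}p_k$ has a pole of order at most $\min(\nu_{j-1},\nu_j)$.
\end{proof}

\begin{lemma}
\label{lem:U}
If $g=g^*$, then $U$ extends to an automorphism of $V_g[[h]]$.
\end{lemma}

\begin{proof}
It suffices to show that $\Tr f_F=0$ implies $F=0$. By Lemma~\ref{lem:tele} and \eqref{eq:K}, on the interval $k_1-n<x<k_0$ we have
$$
f_F=\int_{\mathbb R}X(w)\chi(w)e^{-xw}dw,
\qquad
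X(w)=\sum_{(j,r)\in J}\gamma_{jr}w^re^{jw}.
$$
The integers in this interval represent modulo $n$ all $k\in I$ with $\nu_k\le0$, and $f_F$ vanishes there to order at least $-\nu_k$. This accounts for $\sum_{k=k_0}^{k_1}\nu_k-\sigma=|J|$ zeros. But $X$ has order at most $|J|$. Both parts of Lemma~\ref{lem:signs}, applied to the real and imaginary parts of $X$, force $X=0$.
\end{proof}

\begin{lemma}
\label{lem:Theta}
We have $\Delta(\bA)\ne0$. If $\beta=\one$ and $\bA,\bB$ share exactly $g-1$ entries, then $\Theta(\bA)\ne\Theta(\bB)$.
\end{lemma}

\begin{proof}
The numbers $c^*(\ell;1)$ are positive. So if a real polynomial $p$ satisfies $\sum_{\ell<A}c^*(\ell;1)p(\ell)=0$ for $r$ different positive integers $A$, then it has $r$ distinct nonnegative roots, one in each of the successive ranges of summation. This proves $\Delta(\bA)\ne0$.

Let $p_\bA$ be the polynomial of degree less than $g$ for which the sums of $\ell^g(\ell+\mu)-p_\bA(\ell)$ vanish at all entries of $\bA$. By Cramer's rule, $\Theta(\bA)$ is its coefficient of $\ell^{g-1}$. If $\Theta(\bA)=\Theta(\bB)$, then $p_\bA-p_\bB$ has degree less than $g-1$ and $g-1$ roots, so it is zero. Hence $\ell^g(\ell+\mu)-p_\bA(\ell)$ has $g+1$ nonnegative roots. Their sum is $-\mu$, which is negative for $\beta=\one$, a contradiction.
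\end{proof}

\begin{proof}[Proof of the main theorem and of \eqref{eq:lin}, \eqref{eq:four}]
The blocks $\ell n+I$ with $0\le\ell<A$ cover $\{0,\dots,An-1\}$, except for the indices $An+k$ with $k\in I$, $k<0$. By Lemma~\ref{lem:R} and \eqref{eq:tail},
\begin{equation}
R_0(0)\sum_{k=0}^{An-1}c(k;q)F(Q^k)=\sum_{\ell=0}^{A-1}c^*(\ell;q^{n^2})\Sigma_F(\ell nh)+O(h^{g^*+2}).
\label{eq:sum}
\end{equation}
By Lemma~\ref{lem:key}, $\Sigma_F(\ell nh)=(UF)(Q_*^\ell)+O(h^{g^*+2})$. For $\beta=\one$ the error term in \eqref{eq:sum} is absent and $R_0(0)$ is a unit. This proves \eqref{eq:lin}.

Now let $g=g^*$. By Lemma~\ref{lem:U} there is a basis $F_0,\dots,F_{g-1}$ of $V_g[[h]]$ with $UF_j=T(1-T)^j$. Take $F=F_j$ in \eqref{eq:sum} and divide by $(1-Q_*)^j$. The right-hand side becomes
\begin{equation}
M_j(A)+O(h^{g+2-j}),
\qquad
M_j(A)=\sum_{\ell=0}^{A-1}c^*(\ell;q^{n^2})Q_*^\ell\Bigl(\frac{1-Q_*^\ell}{1-Q_*}\Bigr)^j.
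\label{eq:M}
\end{equation}
Consequently, up to nonzero factors independent of $\bA$, the determinants $D(n\bA;q)$ and $D^*(\bA;q^{n^2})$ are equal to $\det M_j(A_i)+O(h^3)$ and $\det M_j(A_i)$, respectively. Since $\det M_j(A_i)=\Delta(\bA)+O(h)$ is a unit by Lemma~\ref{lem:Theta}, the main theorem follows.

For $\beta=\one$, the only error of order $h^3$ in \eqref{eq:M} occurs for $j=g-1$. By Lemma~\ref{lem:key} it equals
$$
n^6\lambda(F)h^3\sum_{\ell=0}^{A-1}c^*(\ell;1)\,\ell^g(\ell+\mu),
$$
where $F$ is the value of $F_{g-1}$ at $h=0$. As $Q^n-1=nh+O(h^2)$, we obtain \eqref{eq:four} for any $\kappa_n\in\mathbb Q[q]$ with
\begin{equation}
\kappa_n(\xi)=n^3\lambda(F),
\quad\text{where $F\in V_g$ is determined by }\Tr f_F=\wp(T).
\label{eq:kappa}
\end{equation}
\end{proof}

\section{Details of proofs: the exponent is exact}
\label{sec:exact}

Let $\beta=\one$ and let $\alpha$ be defined over $\mathbb Q$, with $m=2\sigma\ge4$. The multiset of the $a_i=\lfloor n\alpha_i^*\rfloor$ is invariant under $a\mapsto n-1-a$. Hence $\nu_k=\sigma-\#\{i:a_i<k\}$ is nonincreasing on $0\le k<n$, and
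\begin{equation}
\nu_0=\sigma\ge2,\qquad \nu_{n-k}=-\nu_k\quad(0<k<n).
\label{eq:sym}
\end{equation}
Thus $k_0=0$, and $L=k_1$ is less than $n/2$. It is the $\sigma$th smallest of the $a_i$, that is, $L=\lfloor n\theta\rfloor$ where $\theta$ is the largest $\alpha_i^*\le\frac12$. The set $J$ consists of the pairs $(j,r)$ with $1\le j\le L$ and $0\le r<\nu_j$.

Define a matrix $\mathsf K$ and a vector $v$, both indexed by $J$, by
$$
\mathsf K_{jr,j'r'}=K^{(r+r')}(j+j'),
\qquad
v_{jr}=(s^{-2})^{(r)}(j).
$$
By \eqref{eq:K}, $\mathsf K$ is the Gram matrix of the functions $w^re^{jw}$ for the weight $\chi$, so it is positive definite. Put
$$
\omega_j=\frac{\cos(\pi j/n)}{\sin^3(\pi j/n)},
\qquad
Z=\sum_{0<j<n/2}\Bigl(1-\frac{2j}n\Bigr)\omega_j,
\qquad
W=\tfrac12\,v\cdot\mathsf K^{-1}v,
$$
with $W=0$ when $L=0$.

\begin{lemma}
\label{lem:ZW}
We have $\kappa_n(\xi)=\frac{\ii}4(Z-W)$.
\end{lemma}

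\begin{proof}
Take $F$ as in \eqref{eq:kappa} and put $\phi(x)=-4n^2f_F(t)$. Since $s(x)^{-2}=-4\wp(t)$ and $\Tr\wp(t)=n^2\wp(T)$, Lemma~\ref{lem:tele} applies to $s^{-2}-\phi$ and gives
\begin{equation}
\phi(x)=s(x)^{-2}-\bigl(G(x+1)-G(x)\bigr).
\label{eq:phi}
\end{equation}
By \eqref{eq:sym}, $\phi$ vanishes at $x=-j$ to order at least $\nu_j$ for $1\le j\le L$. These conditions say precisely that $\mathsf K\gamma=v$. From $C'=-\frac\pi ns^{-2}$ we get
\begin{equation}
G'(0)=\frac\pi n\,\gamma\cdot v=\frac{2\pi}nW.
\label{eq:G0}
\end{equation}

In the variable $x$, formula \eqref{eq:kappa} reads
$$
\kappa_n(\xi)=\frac{\pi\ii}8\sum_{k=1}^{n-1}k\res_{x=k}\frac{\phi(x)}{\sin^2\pi x}.
$$
The term $s^{-2}$ of \eqref{eq:phi} contributes $-\frac2{\pi n}\sum_kk\omega_k=\frac2\pi Z$ to the sum. Let $r_k$ be the residue of $G(x)/\sin^2\pi x$ at $x=k$. This function is $n$-periodic and decays as $x\to\pm\ii\infty$, so $r_0+\dots+r_{n-1}=0$. Hence the other term of \eqref{eq:phi} contributes
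$$
-\sum_{k=1}^{n-1}k(r_{k+1}-r_k)=-nr_0=-\frac n{\pi^2}G'(0)=-\frac2\pi W,
$$
and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:W}
We have $W\ge\omega_1+\dots+\omega_L$.
\end{lemma}

\begin{proof}
The number $W$ is the maximum of $\gamma\cdot v-\frac12\gamma\cdot\mathsf K\gamma$ over real vectors $\gamma$. So $W\ge W_0$, where $W_0$ is defined like $W$ from the indices $(j,0)$ alone. To compute $W_0$, put
$$
G_0(x)=\sum_{l=1}^L\frac{2\cos(\pi l/n)}{s(l)^2}\prod_{j=1}^l\frac{s(x+j-1)}{s(j-x)}.
$$
This function is $n$-periodic and bounded as $x\to\pm\ii\infty$. Modulo $n$ its poles are simple and lie among $1,\dots,L$. So up to an additive constant it is a combination of the $C(j-x)$, $1\le j\le L$. The identities
$$
s(l+x)s(l-x)+s(x)^2=s(l)^2,
\qquad
s(l+x)-s(l-x)=2\cos(\pi l/n)\,s(x)
$$
give, by induction on $L$,
$$
s(x)^{-2}-\bigl(G_0(x+1)-G_0(x)\bigr)=s(x)^{-2}\prod_{j=1}^L\frac{s(j+x)}{s(j-x)}.
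$$
The right-hand side vanishes at $x=-1,\dots,-L$. Therefore, exactly as in \eqref{eq:G0}, we have $W_0=\frac n{2\pi}G_0'(0)=\omega_1+\dots+\omega_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:exact}}]
In view of Section~\ref{sec:main} and Lemma~\ref{lem:ZW}, it remains to decide when $Z=W$. If $L=0$, which includes the case $n=2$, then $W=0$, while $Z=0$ for $n=2$ and $Z>0$ for $n\ge3$.

Let $L\ge1$. Every integer $e\ge2$ is the denominator of a reduced fraction in $[\frac16,\frac12]$. Indeed, for $e>2$ take the numerator $(e-1)/2$, $e/2-1$ or $e/2-2$ according as $e$ is odd, $e\equiv0$ or $e\equiv2\pmod4$. Hence $\theta\ge\frac16$ and $n<6(L+1)$. By Lemma~\ref{lem:W},
$$
Z-W\le\sum_{L<j<n/2}\Bigl(1-\frac{2j}n\Bigr)\omega_j-\frac2n\,\omega_1.
$$
If the sum is empty, then $Z<W$. Otherwise we use that $y^3\cos y/\sin^3y$ decreases on $(0,\pi/2)$, because its logarithmic derivative $3/y-3\cot y-\tan y$ has nonpositive Taylor coefficients. So $\omega_j\le\omega_1/j^3$. Since $\sum_{j>L}j^{-3}<1/(2L(L+1))$, the sum is less than
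$$
\frac{\omega_1}n\cdot\frac{n-2(L+1)}{2L(L+1)}<\frac{2\omega_1}{nL}\le\frac2n\,\omega_1.
$$
Again $Z<W$.
\end{proof}

\section{Details of proofs: there are only fourteen}
\label{sec:14}

Let $\beta=\one$, let $\alpha$ be arbitrary, and let $d$ and $H$ be as in Theorem~\ref{th:14}. Put
$$
\Omega(z)=e^{-\sigma(n-1)z/2}\sum_{k=0}^{n-1}Q^{\sigma k/2}R_k(z),
$$
and let $\Omega_0(z)$ be its value at $h=0$.

\begin{lemma}
\label{lem:nec}
If \eqref{eq:Z} holds for a given $n$, for $B=1$ and for all $A$, then $\alpha^*$ is a rearrangement of $\alpha$ and $\Omega_0'(0)=\Omega_0''(0)=0$.
\end{lemma}

\begin{proof}
The series $\Omega(0)=R_0(0)H(n;q)$ is nonzero, because $H(n;1)>0$. Subtracting \eqref{eq:Z} for consecutive values of $A$ and using Lemma~\ref{lem:R}(b), we get
$$
c^*(\ell;q^{n^2})\,\frac{\Omega(\ell nh)}{\Omega(0)}=c(\ell;q^{n^2})+O(h^3)
\qquad(\ell\ge0).
$$
The quotient is a Laurent series in $h$ whose coefficients are polynomials in $\ell$. It has no pole, and its constant coefficient $p$ satisfies $c^*(\ell;1)p(\ell)=c(\ell;1)$. Hence $p\ne0$ and
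$$
p(\ell+1)\prod_i(\ell+\alpha_i^*)=p(\ell)\prod_i(\ell+\alpha_i).
$$
Comparing the roots of both sides modulo $\mathbb Z$ proves the first claim. Now $\Omega(\ell nh)-\Omega(0)=O(h^3)$, and the coefficients of $\ell h$ and $\ell^2h^2$ give the second.
\end{proof}

\begin{lemma}
\label{lem:strip}
Let $X(w)=\sum_{k=0}^Lp_k(w)e^{kw}$ with real polynomials $p_k$ and $p_0p_L\ne0$. Suppose that $Y(w)=(X(w+\pi\ii)-X(w-\pi\ii))/(2\ii)$ is nonzero and has $N$ real zeros. Then $X$ has at most $N+L+1$ zeros in the closed strip $|\Im w|\le\pi$.
\end{lemma}

\begin{proof}
The terms with $k=L$ and $k=0$ dominate at the two ends of the strip, so $X$ has finitely many zeros in it. Say $N_0$ of them are interior and $N_1$ lie on each boundary line. For real $u$ write $X(u+\pi\ii)=p(u)X_1(u)$, where $p$ is a real polynomial of degree $N_1$ and $X_1$ does not vanish. Then $\Im X_1=Y/p$ has $N-N_1$ zeros. So the argument of $X_1$ changes by at most $\pi(N-N_1+1)$ on any interval. The same holds on the lower line.

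Apply the argument principle to a long rectangle, with boundary zeros counting one half. As the length grows, the vertical sides contribute $2\pi L+o(1)$. Thus $N_0+N_1\le L+N-N_1+1$, as required.
\end{proof}

Let $\widetilde P(x)=\prod_{k=1}^{n-1}s(x-k)^{\eps_k}$, a nonzero constant multiple of $t^{-\deg P/2}P(t)$. For $r\ge1$ put
$$
\phi_r(x)=\frac{\widetilde P(x)}{\sin^r\pi x},
\qquad
\Psi_r(w)=\sum_{k=0}^{n-1}\res_{x=k}\phi_r(x)e^{wx}.
$$

\begin{lemma}
\label{lem:Psi}
If $\deg P\ge2n$, then $\Psi_3(\pi\ii)\ne0$.
\end{lemma}

\begin{proof}
Recall that $0=\eps_0\le\eps_1\le\dots\le\eps_{n-1}$. Let $L_r$ be the largest $k$ with $\eps_k<r$. Then $\Psi_r=\sum_{k=0}^{L_r}p_k(w)e^{kw}$, with real $p_k$ of degree exactly $r-\eps_k-1$. The orders $N_r=\sum_{k\le L_r}(r-\eps_k)$ and the functions themselves satisfy, for $r\ge2$,
$$
N_r=N_{r-1}+L_r+1,
\qquad
\Psi_{r-1}(w)=\frac{\Psi_r(w+\pi\ii)-\Psi_r(w-\pi\ii)}{2\ii}.
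$$
Call $r$ \emph{full} if $\Psi_r$ has at least $N_r-1$ zeros in the open strip $|\Im w|<\pi$. By Lemmas~\ref{lem:strip} and \ref{lem:signs}(a), $\Psi_r$ has at most $N_r-1$ zeros in the closed strip, with equality only if $\Psi_{r-1}$ has $N_{r-1}-1$ real zeros. So if $r\ge2$ is full, then $\Psi_r(\pi\ii)\ne0$ and $r-1$ is full. It suffices to find one full $r\ge3$.

Take the least $r$ with $\delta=rn-\deg P>0$. Then $r\ge3$ and $\delta\le n$. We have $\phi_r(x+n)=(-1)^\delta\phi_r(x)$, and $\phi_r(x)=O(e^{-\pi\delta|\Im x|/n})$ for large $|\Im x|$. In the vertical strip over the interval $(L_r-n,0)$ the function $\phi_r$ is holomorphic, and on this interval it has $\sum_{k>L_r}(\eps_k-r)=N_r-\delta$ zeros. Integrating upwards along any vertical line in this strip, define
$$
X(w)=\frac1{2\pi\ii}\int\phi_r(x)e^{wx}dx.
$$
This function is holomorphic for $|\Im w|<\pi\delta/n$ and real on $\mathbb R$. Shifting the line by $n$ gives
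$$
\Psi_r(w)=\bigl((-1)^\delta e^{nw}-1\bigr)X(w).
$$
This formula shows that $\int_{\mathbb R}X(w)e^{-xw}dw$ converges absolutely for $L_r-n<x<0$, and by Fourier inversion the integral equals $\phi_r(x)$. By Lemma~\ref{lem:signs}(b), $X$ has at least $N_r-\delta$ real zeros. The other factor has $\delta-1$ zeros with $|\Im w|<\pi\delta/n\le\pi$. So $r$ is full.
\end{proof}

We also need to specialise at $q=1$. For a prime $p\nmid d$, let $\mathcal O_p$ be the ring of quotients of integer polynomials whose denominator at $q=1$ is prime to $p$. For each $j\ge0$, the polynomial $\Phi_{p^j}(q)$ divides $(Q;Q)_k$ exactly $\lfloor k/p^j\rfloor$ times and $(Q^{\alpha_i};Q)_k$ at least that often. All other cyclotomic polynomials are units of $\mathcal O_p$. Hence $c(k;q)\in\mathcal O_p$. A congruence modulo $\Phi_p(q)^r$ between elements of $\mathcal O_p$ gives a congruence modulo $p^r$ at $q=1$.

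\begin{proof}[Proof of Theorem~\textup{\ref{th:14}}]
The fourteen data satisfy \eqref{eq:Z} by the main theorem. Conversely, suppose that \eqref{eq:Z} always holds. By Lemma~\ref{lem:nec}, $\alpha$ is defined over $\mathbb Q$. So $\sigma=m/2$ and $\deg P=\sigma(n-1)$, and we must show that $m=4$.

Let $m\ge5$. Choose $n\equiv1\pmod d$ so large that $\deg P\ge2n$. Then $\deg P$ is even, and $Q^{\sigma/2}=\zeta^{-\deg P/2}$ at $h=0$. Thus $\Omega_0=\Tr(t^{-\deg P/2}P)$ is a nonzero constant multiple of $\tau(x)=\sum_{k=0}^{n-1}\widetilde P(x+k)$. Since $e^{\pi\ii x}/\sin^3\pi x$ has period~$1$,
$$
\Psi_3(\pi\ii)=\res_{x=0}\frac{\tau(x)e^{\pi\ii x}}{\sin^3\pi x}
=\frac1{\pi^3}\Bigl(\frac12\tau''(0)+\pi\ii\,\tau'(0)\Bigr).
$$
This is zero by Lemma~\ref{lem:nec} and nonzero by Lemma~\ref{lem:Psi}, a contradiction.

For $m\le3$ the data are $(\frac12)$, $(r,1-r)$ and $(\frac12,r,1-r)$ with $r\in\{\frac12,\frac13,\frac14,\frac16\}$. Here $d$ divides $12$, and we take $n=7$.

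If $m=3$, write $P=\sum_{j=0}^9P_jt^j$. We have $Q^{3/4}=\zeta^{-1}$ at $h=0$, so
$$
\Omega_0(z)=7\bigl(P_1e^{-7z/2}+P_8e^{7z/2}\bigr).
$$
Lemma~\ref{lem:nec} forces $P_1=P_8=0$. But $P_1=-\sum_{k=1}^6\eps_k\zeta^{-k}\ne0$, as $\zeta,\dots,\zeta^6$ are linearly independent over~$\mathbb Q$.

If $m\le2$, then \eqref{eq:Z} makes the rational number $H(14;1)-H(7;1)H(2;1)$ divisible by $7^3$. Direct evaluation shows that its $7$-adic valuation is $2$ in each of the five cases.
\end{proof}

\section{Concluding remarks}
\label{sec:final}

The main theorem has a consequence without $q$. Let $\beta=\one$, let $\alpha$ be defined over $\mathbb Q$ and of length $2g+2$, and let $p\nmid d$ be any prime. Column operations show that $D(\bA;q)/(Q-1)^{\binom g2}$ lies in $\mathcal O_p$ and equals $\Delta(\bA)$ at $q=1$. By \eqref{eq:M}, $D(p\bB;q)$ is divisible by $\Phi_p(q)^{\binom g2}$. Clearing denominators in \eqref{eq:main}, we get
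$$
\Delta(p\bA)\Delta(\bB)\equiv\Delta(p\bB)\Delta(\bA)\pmod{p^{3+\binom g2}},
$$
with no ordinarity assumption on $p$. We do not address the moduli growing with $s$ that Roberts and Rodriguez-Villegas \cite{RRV19} predict for truncations at $p^s$.

\medskip
The simplest instance of Theorem~\ref{th:exact} is $\alpha=(\frac12,\frac12,\frac12,\frac12)$ with $d=2$ and $n=3$. Here $Z=\frac13\omega_1$ and $W=\frac32\omega_1$, so $\kappa_3(q)=\frac7{54}(2q+1)$ and
$$
\frac{H(6;q)}{H(3;q)}\equiv H(2;q^9)+\frac{7(2q+1)}{576}\,(q^6-1)^3\pmod{\Phi_3(q)^4}.
$$
In general $(\pi/n)^3Z$ tends to $\sum_{j\ge1}j^{-3}$, and the system $\mathsf K\gamma=v$ is a trigonometric relative of the Pad\'e problem behind Ap\'ery's approximations to this number \cite{Be81}. So the error in \eqref{eq:Z} can be viewed as a cyclotomic Ap\'ery remainder.

Section~\ref{sec:exact} uses only the symmetry $\alpha_i\mapsto1-\alpha_i$ until its last estimate, and that estimate works whenever $n\le(L+1)(4L+2)$. Since $L\ge\lfloor n/d\rfloor$, the exponent $3$ is also exact for every such symmetric $\alpha$ of even length $m\ge4$, with $\beta=\one$, once $n$ is large. We have not proved exactness for nonsymmetric $\alpha$ or for $\beta\ne\one$.

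\end{document}
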